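\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\hth}{\widehat{\boldsymbol{\theta}}_n}
\newcommand{\pto}{\stackrel{P}{\rightarrow}}
\newcommand{\dto}{\stackrel{d}{\rightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Tempered fractional Brownian motion: a short proof of the wavelet estimation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
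\maketitle

\begin{abstract}
Tempered fractional Brownian motion (tfBm) models data that scale like fractional Brownian motion (fBm) over a limited range only. Boniece, Didier and Sabzikar proved that a nonlinear regression on the log-wavelet spectrum gives a consistent and asymptotically normal estimator of its three parameters. We give a short, self-contained proof of this theorem under the same hypotheses. It uses no estimate on the decay of correlations. Instead, Parseval's identity places the covariance matrix of the wavelet coefficients between two multiples of the identity, and this is enough. It also shows that the limiting covariance is nonsingular. As a complement, the same method yields the limit law of their test of fBm against tfBm, with a corrected normalization.
\end{abstract}

\section{Introduction}

Fix $H,\lambda,\sigma^2>0$, and let $B(du)$ be Gaussian white noise on $\R$ with intensity $\sigma^2$. \emph{Tempered fractional Brownian motion} (tfBm), due to Meerschaert and Sabzikar (2013), is the process
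\begin{equation}\label{e:tfBm}
B_{H,\lambda}(t)=\int_\R\{g(t-u)-g(-u)\}\,B(du),\qquad g(u)=e^{-\lambda u}u^{H-1/2}1_{\{u>0\}}.
\end{equation}
Setting $\lambda=0$, with $H<1$, gives fractional Brownian motion (fBm). Boniece, Didier and Sabzikar (2018), hereafter BDS, estimate $(H,\lambda,\sigma^2)$ from $n$ discrete observations by fitting the logarithms of the sample wavelet variances. Their main result, Theorem 3.1, says that this estimator is consistent and asymptotically normal. The purpose of the present paper is to prove that theorem more simply.

The original proof bounds each covariance between wavelet coefficients by means of Bessel function asymptotics (BDS, Proposition A.2). It also uses the coarse scale limit of the wavelet spectrum (BDS, Proposition A.1), which rests on filter estimates of Moulines et al.\ (2007b). These results are combined with a summation lemma of Abry and Didier (2018) and with Lindeberg's theorem. A subsequence argument and an expansion involving the Hessian of the objective function complete the proof.

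One can also reach such results through general theory. There, a limit theorem for functionals of stationary Gaussian sequences (Breuer and Major (1983), Arcones (1994)) is fed into the theory of minimum distance estimation. See Guerrier et al.\ (2013) and Barboza and Viens (2017) for moment estimators of this type; El Omari and Nadarajah (2026) apply the latter work to a different estimator for tfBm. Decimated wavelet coefficients at different octaves are not jointly stationary, so on this route they must first be regrouped into a vector-valued process. The same regrouping underlies the semiparametric theory of Moulines et al.\ (2007a, 2007b, 2008) and Roueff and Taqqu (2009).

Our proof starts from the inequality
\begin{equation}\label{e:key}
c\sum_{j,k}u_{j,k}^2\ \le\ \Var\Big(\sum_{j,k}u_{j,k}\,d(2^j,k)\Big)\ \le\ C\sum_{j,k}u_{j,k}^2
\end{equation}
for the wavelet coefficients $d(2^j,k)$ of tfBm. It holds because wavelet filters are orthonormal and cancel the term $g(-u)$ in \eqref{e:tfBm}, which leaves a stationary sequence whose spectral density is continuous and positive. By \eqref{e:key}, a normalized combination of sample wavelet variances is a sum of $O(n)$ independent $\chi^2_1$ variables with weights $O(n^{-1/2})$, and the limit of its characteristic function can be read off. The estimator is then a nearest point projection, which we handle with the triangle inequality and one normal equation. Thus the decorrelation bound, the filter estimates and the coarse scale limit all drop out. No regrouping, Hessian or outside central limit theorem is needed. The complete argument consists of Section \ref{s:prelim} and Section \ref{s:proof_est}.

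The individual tools are classical. Bounding a Toeplitz form by the extremes of its symbol is treated in Grenander and Szeg\H{o} (1958), and Moulines et al.\ (2007a, 2008) use spectral radius bounds for wavelet variances. Inequalities like \eqref{e:key} express what is called near independence in wavelet shrinkage (Donoho (1995), Johnstone and Silverman (1997)). BDS also diagonalize the quadratic form. Our display \eqref{e:count} is a direct proof of the dyadic case of the summation lemma of Abry and Didier (2018). The treatment of the normal equation is the usual one for minimum distance estimators (Newey and McFadden (1994), Section 3). What we add is the observation that \eqref{e:key} replaces all the analysis specific to tfBm.

BDS also propose a test of fBm against tfBm. As a complement, which the main proof does not use, we derive its limit law by the same method. The rate turns out to differ from the one printed in their Theorem 3.2 (see Remark \ref{r:test}). All references to BDS concern the arXiv text of August 2018; we have not compared it with the later journal version.

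Section \ref{s:prelim} collects the facts we need about tfBm and wavelets. Section \ref{s:main} states the two theorems, Section \ref{s:conclusion} concludes, and the Appendix gives the proofs.

\section{Preliminaries}\label{s:prelim}

We write $\bth=(H,\lambda,\sigma^2)\in\Xi=(0,\infty)^3$. The Fourier transform is $\widehat f(x)=\int_\R e^{-ixt}f(t)dt$ for functions and $\widehat b(x)=\sum_\ell b_\ell e^{-i\ell x}$ for sequences. The symbol $|\cdot|$ denotes the Euclidean norm, and $\|\cdot\|$ the operator norm. For symmetric matrices, $M\le M'$ means that $u^\top Mu\le u^\top M'u$ for every finitely supported $u$. The positive constants $c,C$ may change from line to line.

\subsection{Basic properties of tfBm}

The kernel $g$ lies in $L^1(\R)\cap L^2(\R)$, and $\widehat g(x)=\Gamma(H+\frac12)(\lambda+ix)^{-H-1/2}$. Let $b$ be a finitely supported real sequence with $\sum_\ell b_\ell=0$. Then $\sum_\ell b_\ell B_{H,\lambda}(\ell)=\int\sum_\ell b_\ell\, g(\ell-u)B(du)$. By Plancherel's theorem and the periodicity of $\widehat b$,
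\begin{equation}\label{e:var}
\Var\Big(\sum_\ell b_\ell B_{H,\lambda}(\ell)\Big)=\frac{\sigma^2}{2\pi}\int_\R|\widehat b(x)|^2|\widehat g(x)|^2dx=\frac1{2\pi}\int_{-\pi}^{\pi}|\widehat b(x)|^2s_{\bth}(x)\,dx,
\end{equation}
where
\begin{equation}\label{e:s}
s_{\bth}(x)=\kappa\sum_{\ell\in\Z}\big(\lambda^2+(x+2\pi\ell)^2\big)^{-H-1/2},\qquad\kappa=\sigma^2\Gamma^2(H+\tfrac12).
\end{equation}
A partial derivative of order $p\ge0$ of the $\ell$th term is $O(|\ell|^{-2H-1}\log^p|\ell|)$ as $|\ell|\to\infty$, locally uniformly in $(\bth,x)$. Hence
\begin{equation}\label{e:smooth}
(\bth,x)\mapsto s_{\bth}(x)\ \text{ is smooth and strictly positive on }\Xi\times\R.
\end{equation}

\subsection{Wavelet analysis}

As in BDS, $\phi$ and $\psi$ are the real, compactly supported scaling function and wavelet of an orthonormal multiresolution analysis, with $\int\phi=1$ and $\int\psi=0$ (Mallat (1999), Chapter 7). Thus the translates $\phi(\cdot-\ell)$, $\ell\in\Z$, are orthonormal, and the functions $\psi_{j,k}(t)=2^{-j/2}\psi(2^{-j}t-k)$, $j\ge1$, $k\in\Z$, form an orthonormal family in their span. Write
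\begin{equation}\label{e:filters}
\psi_{j,k}=\sum_\ell b^{j,k}_\ell\,\phi(\cdot-\ell),\qquad b^{j,k}_\ell=\int_\R\psi_{j,k}(t)\phi(t-\ell)dt=b^{j,0}_{\ell-2^jk}.
\end{equation}
The sequences $b^{j,k}$ are finitely supported and orthonormal in $\ell^2(\Z)$. Integrating the first identity in \eqref{e:filters} shows that each of them sums to zero. The wavelet coefficients that Mallat's algorithm computes from the sampled process are
\begin{equation}\label{e:d}
d(2^j,k)=\sum_\ell b^{j,k}_\ell B_{H,\lambda}(\ell).
\end{equation}
(In BDS, $b^{j,k}_\ell$ is written $h_{j,2^jk-\ell}$.) Polarizing \eqref{e:var} gives
\begin{equation}\label{e:cov}
\E_{\bth}\,d(2^j,k)d(2^{j'},k')=\frac1{2\pi}\int_{-\pi}^\pi e^{-i(2^jk-2^{j'}k')x}\,\widehat{b^{j,0}}(x)\overline{\widehat{b^{j',0}}(x)}\,s_{\bth}(x)\,dx.
\end{equation}
In particular, the \emph{wavelet spectrum} $v_j(\bth)=\E_{\bth}\,d^2(2^j,k)$ does not depend on $k$. By \eqref{e:smooth}, it is smooth and positive on $\Xi$.

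A sample of size $n$ provides $n_j=n/2^j+O(1)$ coefficients at octave $j$, uniformly in $j$. This covers both the exact count and the convention $n_j=n/2^j$ of BDS.

\section{Main results}\label{s:main}

\subsection{Estimation}

\begin{definition}[BDS]
Fix a set of octaves $\cJ=\{j_1,\dots,j_m\}\subset\{1,2,\dots\}$ and weights $w_j>0$. Put
\[
W(2^j)=\frac1{n_j}\sum_{k=1}^{n_j}d^2(2^j,k),\qquad B_n(j)=\frac{\Psi(n_j/2)}{\log2}-\log_2\frac{n_j}2,
\]
where $\Psi=\Gamma'/\Gamma$. The wavelet estimator minimizes
\begin{equation}\label{e:fn}
f_n(\bth)=\sum_{j\in\cJ}w_j\big(\log_2W(2^j)-B_n(j)-\log_2v_j(\bth)\big)^2.
\end{equation}
\end{definition}

BDS take $w_j=2^{-(j-1)/2}$. Since $\Psi(z)=\log z+O(1/z)$ as $z\to\infty$, the bias correction $B_n(j)$ is $O(1/n)$ for fixed $j$.

\begin{theorem}\label{t:est}
Let $U_0$ be a bounded neighborhood of the true parameter $\bth_0$, with $\overline U_0\subset\Xi$. Let $\hth$ be any measurable minimizer of $f_n$ over $\overline U_0$.
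\begin{enumerate}
\item[$(i)$] If $\bth\mapsto(v_j(\bth))_{j\in\cJ}$ is injective on $\overline U_0$, then $\hth\pto\bth_0$ as $n\to\infty$.
\item[$(ii)$] If, moreover, the matrix
\begin{equation}\label{e:A}
A=\sum_{j\in\cJ}w_j\frac{\nabla v_j(\bth_0)\nabla v_j(\bth_0)^\top}{v_j(\bth_0)^2}
\end{equation}
has positive determinant, then $\sqrt n(\hth-\bth_0)\dto\cN(0,\Sigma(\bth_0))$. The matrix $\Sigma(\bth_0)$ is positive definite and is given by \eqref{e:Sigma}.
\end{enumerate}
\end{theorem}

\begin{remark}
Almost surely, $f_n$ is continuous on the compact set $\overline U_0$, so measurable minimizers exist; the lexicographically smallest minimizer is one. Theorem \ref{t:est} therefore contains Theorem 3.1 of BDS, which asserts the conclusions for some sequence of minimizers and some positive semidefinite matrix.

The inclusion $\overline U_0\subset\Xi$ is implicit in BDS, where the spectrum must be defined and continuous on $\overline U_0$. Our proof is unchanged if $\overline U_0$ meets the boundary of $\Xi$, as long as the $v_j$ extend to continuous maps $\overline U_0\to[0,\infty]$.
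\end{remark}

\subsection{Testing}

Under the null hypothesis $\mathrm H_0$ the process is a fBm, and under the alternative $\mathrm H_1$ it is a tfBm. By the harmonizable representation of fBm (Samorodnitsky and Taqqu (1994), Section 7.2), formulas \eqref{e:var}, \eqref{e:s} and \eqref{e:cov} remain valid for $\lambda=0$ and $0<H<1$. Since $\widehat{b^{j,0}}(x)=O(|x|)$ at the origin, dominated convergence shows that $v_j(H,0,\sigma^2)$ is smooth and positive on $(0,1)\times(0,\infty)$.

For the test only, we use two further assumptions of BDS: $\psi$ has at least two vanishing moments, and $|\widehat\psi(x)|\le C(1+|x|)^{-\alpha}$ for some $\alpha>1$. Let $a(n)$ be powers of $2$ such that
\begin{equation}\label{e:a}
\frac{a(n)}n+\frac n{a(n)^{1+2\beta}}\to0\qquad\text{for some }\beta\in(1,2]\text{ with }\beta<\alpha.
\end{equation}
Fix octaves $j_1<j_2<j_3<j_4$. Let $\widehat H_n$ be the Hurst coordinate of a minimizer of \eqref{e:fn} over the fBm parameters $(H,0,\sigma^2)$, with $\cJ=\{j_1,j_2\}$ and $w_j=1$. The statistic of BDS is
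\[
T_n=\widehat H_n-\widetilde H_n,\qquad\widetilde H_n=\frac12\Big(\sum_{j=j_3}^{j_4}\varpi_j\log_2W(a(n)2^j)-1\Big),
\]
where $\sum_j\varpi_j=0$ and $\sum_jj\varpi_j=1$.

\begin{theorem}\label{t:test}
Let $(H',\sigma'^2)\in(0,1)\times(0,\infty)$ satisfy $v_j(H',0,\sigma'^2)=\E W(2^j)$ for $j=j_1,j_2$; under $\mathrm H_0$, take the true pair. Suppose that the map $(H,\sigma^2)\mapsto(v_j(H,0,\sigma^2))_{j=j_1,j_2}$ has a nonsingular Jacobian at this pair. Then, with probability tending to one, the fBm fit has exactly one global minimizer in a small fixed neighborhood of $(H',\sigma'^2)$. Define $\widehat H_n$ by that minimizer, and assume \eqref{e:a}.
\begin{enumerate}
\item[$(i)$] Under $\mathrm H_0$, if $\beta\le2H+1$, then $\sqrt{n/a(n)}\;T_n\dto\cN(0,\tau_0^2(H))$ for some $\tau_0^2(H)>0$.
\item[$(ii)$] Under $\mathrm H_1$, with $\vartheta=H'+\frac12\in(\frac12,\frac32)$,
\[
\sqrt{n/a(n)}\,(T_n-\vartheta)\dto\cN(0,\tau_1^2),\qquad\tau_1^2=\frac1{2\log^22}\sum_{j=j_3}^{j_4}2^j\varpi_j^2 .
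\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:test}
The matching pair and the rank condition are those of Theorem 3.2 in BDS. That theorem is printed with the rate $\sqrt n$, which cannot be retained: $a(n)\to\infty$, and the limits above are nondegenerate. Indeed, the Appendix of BDS gives $\widetilde H_n$ the rate $\sqrt{n/a(n)}$, and the factor $a(n)$ is lost in the passage to $T_n$. The restriction $\beta\le2H+1$ does not appear in BDS, and Remark \ref{r:bias} shows that it cannot be omitted.
\end{remark}

\section{Conclusion}\label{s:conclusion}

The asymptotics of the wavelet estimator for tfBm depend on two properties of the covariance matrix of the coefficients: shift invariance and the bound \eqref{e:key}. Both are immediate from the spectral formula \eqref{e:var}. The rate at which correlations decay plays no role, nor do the smoothness of $\psi$ and its vanishing moments beyond the first. The same formula controls the coarse scales used by the test. As in BDS, identifiability and the rank conditions are hypotheses, and we have not tried to verify them for particular wavelets.

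\appendix

\section{Proofs and auxiliary results}

Let $\cJ$ be a finite set of octaves. We call a symmetric matrix $R$ indexed by $\cJ\times\Z$ \emph{regular} if
\begin{enumerate}
\item[$(R1)$] the entry $R_{(j,k),(j',k')}$ depends on $k,k'$ only through $2^jk-2^{j'}k'$;
\item[$(R2)$] $cI\le R\le CI$ for some $0<c\le C<\infty$.
\end{enumerate}

\subsection{Estimation}\label{s:proof_est}

\begin{proposition}\label{p:regular}
For tfBm, the covariance matrix $R$ of $\{d(2^j,k)\}_{j\in\cJ,\,k\in\Z}$ is regular.
\end{proposition}

\begin{proof}
Property $(R1)$ follows from \eqref{e:cov}. Given a finitely supported $u$, put $b=\sum u_{j,k}b^{j,k}$. By \eqref{e:var}, $u^\top Ru=\frac1{2\pi}\int_{-\pi}^\pi|\widehat b|^2s_{\bth}$. By Parseval's identity and orthonormality, $\frac1{2\pi}\int_{-\pi}^\pi|\widehat b|^2=|b|^2=|u|^2$. So $(R2)$ holds with $c=\min s_{\bth}$ and $C=\max s_{\bth}$, which are positive and finite by \eqref{e:smooth}.
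\end{proof}

\begin{lemma}\label{l:clt}
Let $\{\xi_{j,k}\}$ be a centered Gaussian array with a regular covariance matrix $R$, and let $n_j\sim n/2^j$. Then
\[
S_n:=\sqrt n\,\Big(\frac1{n_j}\sum_{k=1}^{n_j}\xi_{j,k}^2-R_{(j,0),(j,0)}\Big)_{j\in\cJ}\dto\cN(0,F).
\]
The symmetric matrix $F$ is positive definite, and for $j\le j'$,
\begin{equation}\label{e:F}
F_{j,j'}=2^{j+1}\sum_{r\in\Z}R^2_{(j,r),(j',0)}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t\in\R^{\cJ}$. Let $\xi=(\xi_{j,k})_{j\in\cJ,\,1\le k\le n_j}$, and let $R_n$ be its covariance matrix. Let $D_n$ be the diagonal matrix with entry $\sqrt n\,t_j/n_j$ at $(j,k)$. Then
\[
t^\top S_n=\xi^\top D_n\xi-\tr(D_nR_n)\stackrel d=\sum_\ell\nu_\ell(Z_\ell^2-1),
\]
where the $Z_\ell$ are independent standard normal variables and the $\nu_\ell$ are the eigenvalues of $R_n^{1/2}D_nR_n^{1/2}$. There are $O(n)$ eigenvalues, and $|\nu_\ell|\le C\|D_n\|=O(n^{-1/2})$ by $(R2)$. For small $\nu$ we have $\E e^{i\nu(Z_1^2-1)}=e^{-i\nu}(1-2i\nu)^{-1/2}=\exp\{-\nu^2+O(|\nu|^3)\}$. Hence
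\begin{equation}\label{e:chf}
\E e^{it^\top S_n}=\exp\Big\{-\sum_\ell\nu_\ell^2+O(n^{-1/2})\Big\}.
\end{equation}
It remains to find the limit of
\[
\sum_\ell\nu_\ell^2=\tr(D_nR_nD_nR_n)=\sum_{j,j'\in\cJ}t_jt_{j'}\frac n{n_jn_{j'}}\sum_{k=1}^{n_j}\sum_{k'=1}^{n_{j'}}R^2_{(j,k),(j',k')}.
\]
Take $j\le j'$ and substitute $r=k-2^{j'-j}k'$. By $(R1)$,
\begin{equation}\label{e:count}
\frac1{n_{j'}}\sum_{k=1}^{n_j}\sum_{k'=1}^{n_{j'}}R^2_{(j,k),(j',k')}=\sum_{r\in\Z}R^2_{(j,r),(j',0)}\,\frac{\#\{1\le k'\le n_{j'}:\ 1\le r+2^{j'-j}k'\le n_j\}}{n_{j'}}.
\end{equation}
Each fraction on the right lies in $[0,1]$ and tends to $1$. Also $\sum_rR^2_{(j,r),(j',0)}\le C^2$, because every column of a finite principal submatrix of $R$ has length at most $C$. By dominated convergence and $n/n_j\to2^j$, we get $\sum_\ell\nu_\ell^2\to\frac12t^\top Ft$. The weak limit now follows from \eqref{e:chf} and L\'evy's continuity theorem.

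Finally, the lower bound in $(R2)$ gives
\[
\tr(D_nR_nD_nR_n)\ge c\tr(D_nR_nD_n)\ge c^2\tr(D_n^2)\to c^2\sum_j2^jt_j^2,
\]
so $F$ is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:est}]
Put
\[
\mu(\bth)=\Big(\sqrt{w_j}\,\log_2\frac{v_j(\bth)}{v_j(\bth_0)}\Big)_{j\in\cJ},\qquad y_n=\Big(\sqrt{w_j}\,\Big[\log_2\frac{W(2^j)}{v_j(\bth_0)}-B_n(j)\Big]\Big)_{j\in\cJ}.
\]
Then $f_n(\bth)=|y_n-\mu(\bth)|^2$, the map $\mu$ is smooth, and $\mu(\bth_0)=0$. Proposition \ref{p:regular}, Lemma \ref{l:clt}, the delta method and $B_n(j)=O(1/n)$ give
\begin{equation}\label{e:y}
\sqrt n\,y_n\dto\cN(0,G),\qquad G_{j,j'}=\frac{\sqrt{w_jw_{j'}}\,F_{j,j'}}{v_j(\bth_0)v_{j'}(\bth_0)\log^22}.
\end{equation}

$(i)$ The inequality $f_n(\hth)\le f_n(\bth_0)$ reads $|y_n-\mu(\hth)|\le|y_n|$. Hence $|\mu(\hth)|\le2|y_n|\pto0$. Being a continuous injection on the compact set $\overline U_0$, the map $\mu$ has a continuous inverse on $\mu(\overline U_0)$. Therefore $\hth\pto\bth_0$.

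$(ii)$ Let $J(\bth)$ be the Jacobian matrix of $\mu$, and let $J=J(\bth_0)$. The matrix $J^\top J=A/\log^22$ is invertible by hypothesis. By $(i)$, with probability tending to one, $\hth$ lies in a fixed open ball centered at $\bth_0$ and contained in $U_0$. On this event the gradient of $f_n$ vanishes at $\hth$, that is,
\[
J(\hth)^\top y_n=J(\hth)^\top\mu(\hth)=J(\hth)^\top\overline J_n\,(\hth-\bth_0),\qquad\overline J_n=\int_0^1J\big(\bth_0+z(\hth-\bth_0)\big)dz.
\]
Both $J(\hth)$ and $\overline J_n$ converge to $J$ in probability. Thus
\[
\sqrt n(\hth-\bth_0)=\big[(J^\top J)^{-1}J^\top+o_P(1)\big]\sqrt n\,y_n
\]
with probability tending to one. By \eqref{e:y} and Slutsky's theorem, the limit is centered Gaussian with covariance
\begin{equation}\label{e:Sigma}
\Sigma(\bth_0)=(J^\top J)^{-1}J^\top GJ\,(J^\top J)^{-1}.
\end{equation}
This matrix is positive definite, because $G$ is positive definite and $J$ has rank $3$.
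\end{proof}

\begin{remark}
The lower bound in $(R2)$ served only to prove nonsingularity. The upper bound holds for any nonzero, finitely supported filters $b^{j,0}$ that sum to zero, since $|b|\le|u|\sum_{j\in\cJ}\sum_\ell|b^{j,0}_\ell|$ by Young's inequality. So the theorem in the form stated by BDS does not even require orthogonality.
\end{remark}

\subsection{Hypothesis testing}

For $a=2^p$ with an integer $p\ge0$, let $R^{(a)}$ be the covariance matrix of $\{d(a2^j,k)\}_{j\in\cJ,\,k\in\Z}$. The next lemma is an operator norm counterpart of Theorem 1 in Moulines et al.\ (2007b). Orthogonality allows a direct proof.

\begin{lemma}\label{l:coarse}
The following bounds hold with constants that do not depend on $a$.
\begin{enumerate}
\item[$(i)$] For fBm, put $\delta=2H+1$. There is a regular matrix $R^*$, proportional to $\sigma^2$ and with diagonal entries $K2^{j\delta}$ for some $K>0$, such that $0\le R^{(a)}-a^\delta R^*\le CI$.
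\item[$(ii)$] For tfBm and $\beta$ as in \eqref{e:a}, $\|R^{(a)}-s_{\bth}(0)I\|\le Ca^{-\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a finitely supported $u$, put
\[
b=\sum_{j,k}u_{j,k}b^{j+p,k},\qquad\Phi_a=\sum_{j,k}u_{j,k}\psi_{j+p,k}=\sum_\ell b_\ell\,\phi(\cdot-\ell).
\]
Then $|b|=|u|$, $u^\top R^{(a)}u=\frac1{2\pi}\int_{-\pi}^\pi|\widehat b|^2s_{\bth}$, and $\widehat b(x)\widehat\phi(x)=\widehat\Phi_a(x)=a^{1/2}\widehat\Phi_1(ax)$.

$(i)$ We use two standard identities of an orthonormal multiresolution analysis (Mallat (1999), Chapter 7). For compactly supported $\phi$ and $\psi$ they hold at every $x$:
\begin{equation}\label{e:mra}
\sum_{\ell\in\Z}|\widehat\phi(x+2\pi\ell)|^2=1,\qquad|\widehat\phi(x/2)|^2-|\widehat\phi(x)|^2=|\widehat\psi(x)|^2.
\end{equation}
Two vanishing moments give $|\widehat\psi(x)|\le C\min\{1,x^2\}$. Telescoping the second identity then yields
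\begin{equation}\label{e:flat}
0\le1-|\widehat\phi(x)|^2=\sum_{q\ge0}|\widehat\psi(2^{-q}x)|^2\le Cx^4.
\end{equation}
Define $R^*$ by $u^\top R^*u=\frac\kappa{2\pi}\int_\R|\widehat\Phi_1(x)|^2|x|^{-\delta}dx$, which is finite since $1<\delta<3$. This is the covariance matrix of the continuous time wavelet coefficients. Rescaling and then folding onto $[-\pi,\pi]$, we find
\begin{equation}\label{e:star}
a^\delta u^\top R^*u=\frac1{2\pi}\int_{-\pi}^\pi|\widehat b(x)|^2s^*(x)\,dx,\qquad s^*(x)=\kappa\sum_{\ell\in\Z}\frac{|\widehat\phi(x+2\pi\ell)|^2}{|x+2\pi\ell|^\delta}.
\end{equation}
By \eqref{e:flat} and $1<\delta<3$, the difference
\begin{equation}\label{e:diff}
s_{\bth}(x)-s^*(x)=\kappa\sum_{\ell\in\Z}\frac{1-|\widehat\phi(x+2\pi\ell)|^2}{|x+2\pi\ell|^\delta}
\end{equation}
is nonnegative and bounded for $0<|x|\le\pi$. Hence $0\le R^{(a)}-a^\delta R^*\le CI$.

We check that $R^*$ is regular. Property $(R1)$ follows from $\widehat\psi_{j,k}(x)=2^{j/2}e^{-i2^jkx}\widehat\psi(2^jx)$. The function $s^*$, with $s^*(0)=\infty$, is lower semicontinuous on $[-\pi,\pi]$ and is positive by \eqref{e:mra}. So it has a positive minimum, and \eqref{e:star} with $a=1$ gives $R^*\ge cI$. If $u$ is supported on a single octave $j$, then
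\[
u^\top R^*u=\frac{\kappa2^{j\delta}}{2\pi}\int_{-\pi}^\pi\Big|\sum_ku_{j,k}e^{-ikx}\Big|^2\sum_{\ell\in\Z}\frac{|\widehat\psi(x+2\pi\ell)|^2}{|x+2\pi\ell|^\delta}\,dx.
\]
This identifies the diagonal entries. The series over $\ell$ is bounded, so $u^\top R^*u\le C|u|^2$ for such $u$. The triangle inequality for $(u^\top R^*u)^{1/2}$ extends the bound to the finitely many octaves in $\cJ$.

$(ii)$ The function $s_{\bth}$ is smooth and even, so $|s_{\bth}(x)-s_{\bth}(0)|\le C|e^{ix}-1|^2$ on $[-\pi,\pi]$. It therefore suffices to show that
\begin{equation}\label{e:bern}
\frac1{2\pi}\int_{-\pi}^\pi|e^{ix}-1|^2|\widehat b(x)|^2dx\le Ca^{-\beta}|u|^2.
\end{equation}
The left side equals $\sum_\ell(b_{\ell+1}-b_\ell)^2=\|\Phi_a(\cdot+1)-\Phi_a\|_{L^2}^2$. By compact support, at most $C$ of the functions $\psi_{j+p,k}(\cdot+1)-\psi_{j+p,k}$, $j\in\cJ$, $k\in\Z$, are nonzero at any given point. The Cauchy--Schwarz inequality thus bounds the left side by
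\[
C\sum_{j,k}u_{j,k}^2\,\|\psi(\cdot+2^{-j}/a)-\psi\|_{L^2}^2\le Ca^{-\beta}|u|^2\int_\R|x|^\beta|\widehat\psi(x)|^2dx.
\]
Here we used Plancherel's theorem and $|e^{iz}-1|^2\le4|z|^\beta$. The last integral is finite because $\beta<\alpha<2\alpha-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:test}]
Write $a=a(n)$ and $N=n/a$. By \eqref{e:a}, we have $a\to\infty$, $N\to\infty$ and $a^{-\beta}=o(N^{-1/2})$.

\emph{Fine scales.} The coefficients at octaves $j_1,j_2$ have a regular covariance matrix. Under $\mathrm H_1$ this is Proposition \ref{p:regular}. Under $\mathrm H_0$ it follows from \eqref{e:cov} and Lemma \ref{l:coarse}$(i)$ with $a=1$. By Lemma \ref{l:clt},
\[
\log_2W(2^j)-B_n(j)=\log_2v_j(H',0,\sigma'^2)+O_P(n^{-1/2}),\qquad j=j_1,j_2.
\]
By the inverse function theorem, with probability tending to one the objective function has exactly one zero in a small fixed neighborhood of $(H',\sigma'^2)$, and this zero is at distance $O_P(n^{-1/2})$ from that pair. This proves the claim about the minimizer, and it gives
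\begin{equation}\label{e:fine}
\widehat H_n=H'+o_P(N^{-1/2}).
\end{equation}

\emph{Coarse scales.} Take $\cJ=\{j_3,\dots,j_4\}$. Under $\mathrm H_0$, let $\delta$, $K$ and $R^*$ be as in Lemma \ref{l:coarse}$(i)$. Under $\mathrm H_1$, put $\delta=0$, $K=s_{\bth}(0)$ and $R^*=KI$. In both cases $R^*$ is regular, and
\[
\varepsilon_n:=\|a^{-\delta}R^{(a)}-R^*\|=O(a^{-\beta})=o(N^{-1/2}).
\]
Under $\mathrm H_0$, this is where $\beta\le2H+1$ is used.

Apply the computation in Lemma \ref{l:clt} to $\xi_{j,k}=a^{-\delta/2}d(a2^j,k)$, with $N$ in place of $n$. The matrices have dimension $O(N)$, with $\|D_n\|=O(N^{-1/2})$ and $\|R_n\|=O(1)$. So \eqref{e:chf} holds for the centered quadratic form. Replacing $R_n$ by the corresponding submatrix of $R^*$ changes the mean $\tr(D_nR_n)$ by $O(N^{1/2}\varepsilon_n)$, and it changes $\tr(D_nR_nD_nR_n)$ by $O(\varepsilon_n)$. Both errors tend to zero. Therefore
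\[
\sqrt N\,\big(a^{-\delta}W(a2^j)-K2^{j\delta}\big)_{j\in\cJ}\dto\cN(0,F^*),
\]
where $F^*$ is the positive definite matrix \eqref{e:F} built from $R^*$. The two constraints on the weights $\varpi_j$ give
\begin{equation}\label{e:Htilde}
\widetilde H_n-\frac{\delta-1}2=\frac12\sum_{j\in\cJ}\varpi_j\log_2\frac{W(a2^j)}{K(a2^j)^\delta}.
\end{equation}
By the delta method and \eqref{e:fine},
\[
\sqrt N\Big(T_n-H'+\frac{\delta-1}2\Big)\dto\cN(0,\tau^2),\qquad\tau^2=\frac1{4\log^22}\sum_{j,j'\in\cJ}\frac{\varpi_j\varpi_{j'}F^*_{j,j'}}{K^22^{(j+j')\delta}}>0.
\]
Under $\mathrm H_0$ we have $(\delta-1)/2=H=H'$, and $\sigma^2$ cancels from $\tau^2$. Under $\mathrm H_1$ we have $(\delta-1)/2=-1/2$, and $F^*$ is diagonal with entries $2^{j+1}K^2$. This proves $(i)$ and $(ii)$.
\end{proof}

\begin{remark}\label{r:bias}
Assume $\mathrm H_0$, and let $\delta=2H+1$. As $x\to0$, the bounded function \eqref{e:diff} tends to $r_0=\kappa\sum_{\ell\ne0}|2\pi\ell|^{-\delta}>0$. By \eqref{e:bern}, which concerns only the filters, the probability densities $|\widehat{b^{j,0}}|^2/2\pi$ on $[-\pi,\pi]$ concentrate at $0$ as $j\to\infty$. Hence $\E W(2^j)=K2^{j\delta}+r_0+o(1)$. Also $\Var(a^{-\delta}W(a2^j))=O(1/N)$, since $\|a^{-\delta}R^{(a)}\|$ is bounded. For $j_4=j_3+1$, relations \eqref{e:fine} and \eqref{e:Htilde} then give
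\[
T_n=(c+o(1))\,a^{-\delta}+O_P(N^{-1/2}),\qquad c>0.
\]
If $\beta>\delta$, condition \eqref{e:a} allows $n/a^{1+2\delta}\to\infty$. For such $a(n)$, we get $\sqrt N\,T_n\to\infty$ in probability.
\end{remark}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abry, P. and Didier, G. (2018), `Wavelet estimation for operator fractional Brownian motion', \emph{Bernoulli} \textbf{24}, 895--928.

Arcones, M. A. (1994), `Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors', \emph{Annals of Probability} \textbf{22}, 2242--2274.

Barboza, L. A. and Viens, F. G. (2017), `Parameter estimation of Gaussian stationary processes using the generalized method of moments', \emph{Electronic Journal of Statistics} \textbf{11}, 401--439.

Boniece, B. C., Didier, G. and Sabzikar, F. (2018), `Tempered fractional Brownian motion: wavelet estimation, modeling and testing', arXiv:1808.04935. Journal version in \emph{Applied and Computational Harmonic Analysis} \textbf{51} (2021).

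Breuer, P. and Major, P. (1983), `Central limit theorems for non-linear functionals of Gaussian fields', \emph{Journal of Multivariate Analysis} \textbf{13}, 425--441.

Donoho, D. L. (1995), `Nonlinear solution of linear inverse problems by wavelet--vaguelette decomposition', \emph{Applied and Computational Harmonic Analysis} \textbf{2}, 101--126.

El Omari, M. and Nadarajah, S. (2026), `Two approaches of estimation for a tempered fractional Brownian motion with drift', arXiv:2611.20023.

Grenander, U. and Szeg\H{o}, G. (1958), \emph{Toeplitz Forms and Their Applications}, University of California Press.

Guerrier, S., Skaloud, J., Stebler, Y. and Victoria-Feser, M.-P. (2013), `Wavelet-variance-based estimation for composite stochastic processes', \emph{Journal of the American Statistical Association} \textbf{108}, 1021--1030.

Johnstone, I. M. and Silverman, B. W. (1997), `Wavelet threshold estimators for data with correlated noise', \emph{Journal of the Royal Statistical Society B} \textbf{59}, 319--351.

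Mallat, S. (1999), \emph{A Wavelet Tour of Signal Processing}, 2nd edn, Academic Press.

Meerschaert, M. M. and Sabzikar, F. (2013), `Tempered fractional Brownian motion', \emph{Statistics \& Probability Letters} \textbf{83}, 2269--2275.

Moulines, E., Roueff, F. and Taqqu, M. S. (2007a), `Central limit theorem for the log-regression wavelet estimation of the memory parameter in the Gaussian semi-parametric context', \emph{Fractals} \textbf{15}, 301--313.

Moulines, E., Roueff, F. and Taqqu, M. S. (2007b), `On the spectral density of the wavelet coefficients of long-memory time series with application to the log-regression estimation of the memory parameter', \emph{Journal of Time Series Analysis} \textbf{28}, 155--187.

Moulines, E., Roueff, F. and Taqqu, M. S. (2008), `A wavelet Whittle estimator of the memory parameter of a nonstationary Gaussian time series', \emph{Annals of Statistics} \textbf{36}, 1925--1956.

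Newey, W. K. and McFadden, D. (1994), `Large sample estimation and hypothesis testing', in \emph{Handbook of Econometrics}, Vol.~4, Elsevier, 2111--2245.

Roueff, F. and Taqqu, M. S. (2009), `Asymptotic normality of wavelet estimators of the memory parameter for linear processes', \emph{Journal of Time Series Analysis} \textbf{30}, 534--558.

Samorodnitsky, G. and Taqqu, M. S. (1994), \emph{Stable Non-Gaussian Random Processes}, Chapman \& Hall.

\endgroup

\end{document}
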